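# 331 WIMPy Dark Radiation from a Thermal Mother Particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small population of WIMPs born relativistic in a late decay can imitate extra neutrino species. We show that the existing 3-3-1 realization of this idea cannot work, and we construct one that does. In the existing model, WIMP stability forces the right-handed neutrino "mother" to decay promptly. For a 100 GeV WIMP, a 10 TeV breaking scale and a hot fraction of 1%, this gives $\Delta N_{\rm eff}<10^{-31}$ for all Yukawa and Majorana matrices. In the new model the mother belongs to a scalar sextet and carries two units of dark charge, so it decays almost exclusively into WIMP pairs. The model is renormalizable, both particles are thermal relics, and no entropy dilution is needed. A 20 TeV mother and a 62 GeV WIMP give $\Delta N_{\rm eff}\simeq0.1$ with a hot fraction of 0.3%, while satisfying nucleosynthesis, spectral distortion and direct detection limits.

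## 1 INTRODUCTION

Nearly all of the dark matter was cold when structures began to form. Observations still leave room for a small part of it to have been relativistic, and the kinetic energy of that part would appear as a shift $\Delta N_{\rm eff}$ in the effective number of neutrinos.

The room for such a shift has narrowed over the last decade. Cosmic microwave background (CMB), baryon acoustic oscillation and Lyman-$\alpha$ data give $N_{\rm eff}=3.02\pm0.10$ [1]. Including the primordial abundances gives $2.990\pm0.070$ [2], provided $N_{\rm eff}$ is the same at Big Bang nucleosynthesis (BBN) and at recombination. The relevant target is therefore $\Delta N_{\rm eff}\lesssim0.1$.

Radiation produced by decays after BBN was studied in Refs. [3,4]. References [5,6] proposed that the daughter is the WIMP itself, with at most about 1% of the dark matter made in this way. Later work developed supersymmetric versions [7] and descriptions aimed at the Hubble tension, in which the hot fraction is an input [8,9]. Closest to this paper is the model of Kelso, Pires, Profumo, Queiroz and Rodrigues da Silva [10], based on $SU(3)_c\otimes SU(3)_L\otimes U(1)_N$ (3-3-1). There a heavy right-handed neutrino decays to a scalar WIMP and a neutrino within $10^4$ s. Over most of the parameter space, an unspecified entropy injection is needed to dilute the mother.

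We first derive a bound showing that the mother of Ref. [10] cannot produce observable dark radiation, with or without dilution. We then replace it with a scalar whose abundance, lifetime and visible branching ratio can all be calculated. To our knowledge, this is the first renormalizable model of WIMPy dark radiation in which a weak-scale WIMP and its mother both freeze out in a standard cosmology.

Section 2 relates $\Delta N_{\rm eff}$ to the properties of the mother, and Section 3 presents the model. Section 4 excludes the right-handed neutrino and lists the conditions a replacement must meet. Section 5 shows that the sextet meets them, and Section 6 concludes.

## 2 RELATIVISTIC WIMPS AS DARK RADIATION

Consider a non-relativistic mother of mass $M$ and lifetime $\tau$. Each decay yields $n$ WIMPs of mass $m$ and momentum $p_0$. Let $R$ be the comoving mass density of the mother before it decays, in units of the present dark matter density. The fraction of today's dark matter made in the decays, which we call the hot fraction, is

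$$f=\frac{n\,m}{M}\,R. \tag{1}$$

We take $\Omega_{DM}h^2=0.120$ and a scale factor $a_{eq}=2.94\times10^{-4}$ at matter-radiation equality [11]. If $\rho_{1\nu}$ is the energy density of one massless neutrino species, then

$$\frac{\rho_{DM}}{\rho_{1\nu}}=\frac{a}{a_1},\qquad a_1=4.68\times10^{-5},\qquad a(t)=2.05\times10^{-10}\left(\frac{t}{\rm s}\right)^{1/2}. \tag{2}$$

The last relation holds in the radiation era after $e^+e^-$ annihilation.

Following Refs. [5,10], we count the kinetic energy of the WIMPs as dark radiation. Decay times $t=\xi\tau$ are distributed as $e^{-\xi}$ [12]. A WIMP born at such a time later has $p/m=\sqrt\xi/y$, where $y=a/a_{nr}$ and $a_{nr}=(p_0/m)\,a(\tau)$. For $a\gg a(\tau)$, one integration by parts gives

$$\Delta N_{\rm eff}(a)=f\,\frac{a}{a_1}\int_0^\infty d\xi\,e^{-\xi}\left(\sqrt{1+\xi/y^2}-1\right)=\Delta N_0\,e^{y^2}{\rm erfc}\,y, \tag{3}$$

where $\Delta N_0=(\sqrt\pi/2)f\,a_{nr}/a_1$. For a decay into two WIMPs with $M\gg m$,

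$$\Delta N_0=3.9\times10^{-6}\,R\,(\tau/{\rm s})^{1/2}, \tag{4}$$

in agreement with Ref. [4].

Now let the mother be a thermal relic distinct from its antiparticle. The standard freeze-out solution for the total yield $Y=n/s$ is [13]

$$MY=\frac{2\sqrt{45/\pi}}{\sqrt{g_*}\,M_{Pl}\,J},\qquad J=\int_{x_f}^\infty\frac{dx}{x^2}\langle\sigma v\rangle,\qquad R=\frac{MY}{4.37\times10^{-10}\,{\rm GeV}}. \tag{5}$$

Here $x=M/T$, and $x_f$ solves $x_f=\ln[0.038\,M_{Pl}M\langle\sigma v\rangle/\sqrt{g_*x_f}\,]$.

Unitarity in the $s$-wave requires $\sigma v\le4\pi/(M^2v)$ [14]. Since $\langle1/v\rangle=\sqrt{x/\pi}$, this gives $J\le8\sqrt\pi/(M^2\sqrt{x_f})$. For $x_f\simeq28$ and $g_*\simeq107$ we obtain $R\ge(M/M_U)^2$, with $M_U\simeq140$ TeV. The same limit holds for a Majorana fermion, where the spin and counting factors cancel. Using Eq. (1),

$$M\le\frac{f\,M_U^2}{n\,m}. \tag{6}$$

For $m=100$ GeV and $f\le0.01$, Eq. (6) gives $p_0/m\lesssim10^4$. If also $\tau\le10^4$ s, then $a_{nr}\lesssim2\times10^{-4}$, and Eq. (3) yields $\Delta N_{\rm eff}(a_{eq})\lesssim0.013$. An undiluted thermal mother of such a WIMP, annihilating in the $s$-wave, must therefore live longer than $10^4$ s to give a visible signal.

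## 3 The 3-3-1LHN Model with a Sextet

### 3.1 Particle content

We start from the 3-3-1 model with heavy neutral leptons (3-3-1LHN) [15]. We quote $SU(3)_L\otimes U(1)_N$ charges, with $Q=T_3-T_8/\sqrt3+N$. The leptons are triplets $L_a=(\nu_a,e_a,N_a)_L\sim(3,-1/3)$ and singlets $e_{aR}$, $N_{aR}$. Two quark families are antitriplets $(d_i,-u_i,d_i')_L$, and the third is a triplet. The scalars are

$$\eta=(\eta^0,\eta^-,\eta'^0),\quad\chi=(\chi^0,\chi^-,\chi'^0)\sim(3,-\tfrac13),\qquad\rho=(\rho^+,\rho^0,\rho'^+)\sim(3,\tfrac23).$$

The fields $\eta^0$, $\rho^0$ and $\chi'^0$ acquire expectation values $v_\eta/\sqrt2$, $v_\rho/\sqrt2$ and $v_\chi/\sqrt2$, with $v^2=v_\eta^2+v_\rho^2=(246\ {\rm GeV})^2$. The coupling $g'_{ab}\bar L_a\chi N_{bR}$ gives Dirac masses to the neutral leptons. Light neutrino masses can be added through the dimension-five operator of Ref. [16], which plays no role below.

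The model has an unbroken global charge [15], which we write as $G=\mathcal G-2T_8/\sqrt3$. Here $\mathcal G=1/3$ for $L$, $\eta$ and $\rho$, $\mathcal G=-2/3$ for $\chi$, and $\mathcal G=1$ for $N_R$. Standard Model (SM) particles have $G=0$, while $N$, $\eta'^0$ and $\chi^{0*}$ have $G=1$.

Reference [10] reduced $G$ to a parity and added a Majorana mass for $N_R$. We instead keep $G$ exact and add a sextet with $\mathcal G=2/3$,

$$\Sigma=\begin{pmatrix}\Delta^0&\Delta^-/\sqrt2&D^0/\sqrt2\\ \Delta^-/\sqrt2&\Delta^{--}&D^-/\sqrt2\\ D^0/\sqrt2&D^-/\sqrt2&X\end{pmatrix}\sim(6,-\tfrac23). \tag{7}$$

The $SU(2)_L$ triplet $\Delta$, doublet $D$ and singlet $X$ have $G=0$, $1$ and $2$. The field $X$ will be the mother.

Sextets are usually introduced to generate neutrino masses [17]. Here we require the phase symmetry $\Sigma\to e^{i\alpha}\Sigma$ to be broken only softly, which forbids the Yukawa coupling of $\Sigma$.

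### 3.2 Scalar spectrum and mass eigenstates

Define $\delta_\psi=\psi^\dagger\psi-v_\psi^2/2$ for each triplet, and $|\Sigma|^2={\rm tr}\,\Sigma^\dagger\Sigma$. The potential is $V_0+V_\Sigma$, with

$$\begin{aligned}V_0={}&\lambda_1\delta_\chi^2+\lambda_2\delta_\eta^2+\lambda_3\delta_\rho^2+\lambda_4\delta_\chi\delta_\eta+\lambda_5\delta_\chi\delta_\rho+\lambda_6\delta_\eta\delta_\rho\\&+\lambda_7|\chi^\dagger\eta|^2+\lambda_8|\chi^\dagger\rho|^2+\lambda_9|\eta^\dagger\rho|^2+k\,|w\rho^*-\chi\times\eta|^2,\end{aligned} \tag{8}$$

$$V_\Sigma=(M^2+\kappa_1\delta_\chi)|\Sigma|^2+\kappa_2\left(\chi^\dagger\chi|\Sigma|^2-\chi^\dagger\Sigma\Sigma^\dagger\chi\right)+\lambda_\Sigma|\Sigma|^4+\frac\mu2\left(\eta^T\Sigma^\dagger\eta+{\rm h.c.}\right), \tag{9}$$

where $w=v_\eta v_\chi/(\sqrt2v_\rho)$. Expanding the last square shows that $V_0$ is the potential of Refs. [10,15] with redefined couplings.

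The $\mu$ term is the only soft breaking of the phase symmetry that gauge invariance and $G$ allow. A small $\mu$ is therefore stable under radiative corrections. For simplicity we set $\lambda_4$ and the other allowed sextet quartics to zero, and take $v_\eta=v_\rho$ unless stated otherwise.

Let $\lambda_2$, $\lambda_{7,8,9}$, $k$, $\kappa_2$ and $\lambda_\Sigma$ be positive. The $\kappa_2$ term is non-negative by the Cauchy–Schwarz inequality. Completing the squares in $\delta_\eta$, $\delta_\rho$ and $|\Sigma|^2$ shows that, for $\mu=0$, the potential is non-negative if

$$\bar\lambda_3\equiv\lambda_3-\frac{\lambda_6^2}{4\lambda_2}>0,\qquad\lambda_1>\frac{\lambda_5^2}{4\bar\lambda_3}+\frac{\kappa_1^2}{4\lambda_\Sigma}. \tag{10}$$

It vanishes in the desired vacuum, which is thus a global minimum at tree level. A small $\mu$ only adds a $G$-neutral expectation value $\langle\Delta^0\rangle\sim\mu v_\eta^2/M_\Delta^2$.

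The WIMP is the complex scalar

$$\phi=\cos\theta\,\eta'^0+\sin\theta\,\chi^{0*},\qquad\tan\theta=\frac{v_\eta}{v_\chi},\qquad m^2=\frac{\lambda_7}{2}(v_\chi^2+v_\eta^2). \tag{11}$$

For $v\ll v_\chi$, the radial mode $S_1$ of $\chi'^0$ and the sextet components have masses

$$m_S^2=2\lambda_1v_\chi^2,\quad M_X^2=M^2,\quad M_D^2=M^2+\tfrac14\kappa_2v_\chi^2,\quad M_\Delta^2=M^2+\tfrac12\kappa_2v_\chi^2. \tag{12}$$

Hence $X$ is the lightest member of the sextet and would be stable for $\mu=0$.

One combination of the doublets in $\eta$ and $\rho$ has squared mass $kv_\chi^2$. The other is the SM doublet $H$, for which $\delta_\rho=\frac12(|H|^2-v^2/2)$ and $\delta_\eta=\delta_\rho+|\phi|^2$. The interactions we need are then

$$-\mathcal L\supset\lambda_{H\phi}|H|^2|\phi|^2+S_1\left(A_X|X|^2+A_H|H|^2\right)+\frac\mu2\left(X^\dagger\phi^2+{\rm h.c.}\right), \tag{13}$$

with $\lambda_{H\phi}=\lambda_2+\lambda_6/2$, $A_X=\kappa_1v_\chi$ and $A_H=\lambda_5v_\chi/2$. The SM Higgs quartic is $\lambda_H=(\lambda_2+\lambda_3+\lambda_6)/4-A_H^2/(2m_S^2)$.

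### 3.3 WIMP abundance and direct detection

The neutral gauge bosons also couple $\phi$ to matter. Let $Z_1$ and $Z_3$ be the combinations that couple to the first and third entries of a $(3,-1/3)$ triplet. For any $v_\eta/v_\rho$, their mass terms are

$$\tfrac12\left[v_\eta^2Z_1^2+v_\chi^2Z_3^2+v_\rho^2(Z_1+Z_3)^2\right].$$

The current $j_\phi^\mu=i(\phi^*\partial^\mu\phi-\phi\,\partial^\mu\phi^*)$ couples to $\cos^2\theta\,Z_3-\sin^2\theta\,Z_1$. At zero momentum transfer it therefore sources $(Z_1,Z_3)=(-1,1)\,j_\phi/(v_\chi^2+v_\eta^2)$. This field points along the generator ${\rm diag}(-1,0,1)=-(T_3+\sqrt3T_8)$, which is orthogonal to the photon direction. Summing over SM fermions $\psi$,

$$\mathcal L_{\rm eff}=\frac{j_\phi^\mu}{v_\chi^2+v_\eta^2}\sum_\psi\bar\psi\gamma_\mu(T_3+\sqrt3\,T_8)\psi. \tag{14}$$

Exchange of exotic quarks is smaller by a factor $\sin^2\theta$.

Neglecting quark mixing, $d_L$ is the only valence quark that appears in Eq. (14). The proton and neutron couplings thus have magnitudes $1/(2v_\chi^2)$ and $1/v_\chi^2$. With $\mu_N$ the WIMP-nucleon reduced mass, the cross section per nucleon on xenon is

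$$\sigma_V=\frac{\mu_N^2}{\pi v_\chi^4}\left(1-\frac{Z}{2A}\right)^2\simeq4\times10^{-50}\,{\rm cm}^2\left(\frac{200\ {\rm TeV}}{v_\chi}\right)^4. \tag{15}$$

The LZ limit is $2.2\times10^{-48}\,{\rm cm}^2$ at 40 GeV and is of similar size up to 100 GeV [18]. In this mass range it requires $v_\chi\gtrsim70$ TeV. Interference with Higgs exchange cannot help, because it has opposite signs for $\phi$ and $\phi^*$.

At such large $v_\chi$, the WIMP freezes out as a complex singlet with Higgs portal coupling $\lambda_{H\phi}$. We use the published analysis of that model [19], which includes early kinetic decoupling. It finds the observed abundance, consistently with LZ, for

$$60.7\ {\rm GeV}\le m\le62.6\ {\rm GeV} \tag{16}$$

even in its most restrictive treatment, with $\lambda_{H\phi}\lesssim10^{-3}$. It also finds that LZ must improve by a factor of about 12 to cover this window. At $v_\chi=200$ TeV, Eq. (15) adds only about 2% of the present limit, so the window stays open.

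## 4 Conditions on the Mother Particle

We first examine the mother proposed in Ref. [10]. In that model the six fermions $(N_L,N_R^c)$ have a mass matrix and a WIMP coupling

$$\mathcal M=\begin{pmatrix}0&m_D\\m_D^T&M_R\end{pmatrix},\qquad-\mathcal L\supset\frac{\sqrt2\sin\theta}{v_\chi}\,\phi\,\nu_L^T\,m_D\,N_R^c+{\rm h.c.} \tag{17}$$

We allow any complex $3\times3$ matrix $m_D$ and any symmetric $M_R$. All six mass eigenstates are odd under the stabilizing parity. For $\phi$ to be the lightest odd particle, their masses must obey $M_j\ge m$.

This condition alone makes the mother short-lived. The argument is similar to the leptogenesis inequality $\tilde m_1\ge m_1$ [20], but it needs no seesaw expansion.

Choose orthonormal vectors $u_j$ with $\mathcal Mu_j=M_ju_j^*$, so that $\mathcal M^{-1}=\sum_ju_ju_j^T/M_j$. Let the mother be any one of these states, with mass $M$ and vector $(u_L,u_R)$. The upper block of its eigenvalue equation is $m_Du_R=Mu_L^*$. Its squared coupling to $\phi\nu$, summed over neutrino flavours, is therefore

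$$|\lambda|^2=\frac{2\sin^2\theta\,M^2}{v_\chi^2}\,|u_L|^2. \tag{18}$$

Next we bound $|u_L|$ from below. Since no $M_j$ vanishes, $m_D$ is invertible and the lower right block of $\mathcal M^{-1}$ is zero. For $z=(0,u_R^*)$ this means

$$\sum_j\frac{(z^Tu_j)^2}{M_j}=0.$$

The mother contributes $|u_R|^4/M$ to this sum. By completeness, the other five states satisfy $\sum|z^Tu_j|^2=|u_R|^2-|u_R|^4=|u_R|^2|u_L|^2$. They can cancel the first term only if $|u_R|^4/M\le|u_R|^2|u_L|^2/m$. Together with $|u_L|^2+|u_R|^2=1$, this gives

$$|u_L|^2\ge\frac{m}{M+m}\ge\frac{m}{2M}. \tag{19}$$

The widths into $\phi\bar\nu$ and $\phi^*\nu$ add up to $|\lambda|^2p_0^2/(4\pi M)$, where $p_0=(M^2-m^2)/(2M)$. Other channels only shorten the lifetime, and none can give a WIMP more momentum than $p_0$. Equations (18) and (19) then imply

$$p_0^2\,\tau\le\frac{4\pi v_\chi^2}{m\sin^2\theta}. \tag{20}$$

The combination $p_0^2\tau$ is the one that controls the dark radiation. If the total pressure never exceeds $\rho/3$, then $Ha^2$ cannot decrease, where $H$ is here the Hubble rate. This includes histories with entropy injection. Before equality we then have $t=\int a\,da/(Ha^2)\ge a^2/[2(Ha^2)_{eq}]$, or

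$$a^2\le5.9\times10^{-20}\,t/{\rm s}.$$

As in Ref. [10], let the mother decay at rest and the WIMPs stream freely. Their mean squared momentum at equality is at most $5.9\times10^{-20}(\tau/{\rm s})\,p_0^2/a_{eq}^2$. The kinetic energy of each is at most $p^2/(2m)$. Inserting Eq. (20), we find for $v_\eta\ll v_\chi$

$$\Delta N_{\rm eff}(a_{eq})\le6\times10^{-32}\left(\frac f{0.01}\right)\left(\frac{v_\chi}{10\ {\rm TeV}}\right)^4\left(\frac{100\ {\rm GeV}}{m}\right)^3\left(\frac{174\ {\rm GeV}}{v_\eta}\right)^2. \tag{21}$$

The mother's mass, its Yukawa couplings and the dilution factor have all dropped out. Even $f=1$, $m=1$ GeV and $v_\chi=200$ TeV give less than $10^{-17}$.

The disagreement with Ref. [10] can be traced to its numerical lifetime. At its reference point ($g'=10^{-3}$, $v_\chi=1$ TeV, $M=10^{12}$ GeV), its own width formula gives about 300 GeV. This corresponds to $2\times10^{-27}$ s, whereas the quoted lifetime is $5\times10^{-5}$ s.

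A different mother is needed. If it is to be a thermal relic, it must meet three conditions.

**I.** Its lifetime must exceed $10^4$ s, as shown in Section 2.

**II.** Its decays must be nearly invisible [4]. For $10^8\ {\rm s}\lesssim\tau\lesssim10^{12}$ s, the light element abundances limit the visible energy per unit entropy to about $10^{-14}$ GeV [21]. The visible branching ratio must then satisfy $B_{vis}\lesssim2\times10^{-5}/R$. Energetic neutrinos are not a safe final state, because they radiate electroweak bosons [22].

**III.** The hot fraction must satisfy $f\lesssim0.01$ [5].

## 5 A Thermal WIMPy Dark Radiation Model

We now show that $X$ meets these conditions at the following point.

| Quantity | Value |
|---|---|
| $v_\chi$, $M$, $m_S$ | 200 TeV, 20 TeV, 40.52 TeV |
| $m$, $\mu$ | 62 GeV, $2.1\times10^{-14}$ GeV |
| $\lambda_2$, $\lambda_3$, $\lambda_5$, $\lambda_6$ | $0.1$, $0.7$, $0.08$, $-0.2+2\lambda_{H\phi}$ |
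| $\lambda_8$, $\lambda_9$, $k$ | $0.1$, $0.1$, $0.25$ |
| $\kappa_1$, $\kappa_2$, $\lambda_\Sigma$ | $0.1$, $0.2$, $0.3$ |
| Yukawa couplings of the exotic fermions | $0.3$ |

These inputs give $\lambda_1=0.0205$, $\lambda_H=0.13$, $A_X=20$ TeV and $A_H=8$ TeV. The vacuum condition (10) reads $0.0205>0.011$. Apart from $\phi$ and $X$, every new particle is heavier than 40 TeV. In particular, $M_D=49$ TeV and $M_\Delta=66$ TeV, so coannihilation is negligible. These two states decay promptly to $X$ through gauge interactions.

### 5.1 Abundance of the mother

The mother annihilates through $XX^*\to S_1\to HH^\dagger$. Let $\beta=(1-4M^2/m_S^2)^{1/2}$ and $E_R=m_S-2M$. The partial widths of $S_1$ are

$$\Gamma_X=\frac{A_X^2\,\beta}{16\pi m_S}=31\ {\rm GeV},\qquad\Gamma_H=\frac{A_H^2}{8\pi m_S}=63\ {\rm GeV}, \tag{22}$$

with $\beta=0.160$ and $E_R=520$ GeV. Writing $\Gamma_S=\Gamma_X+\Gamma_H$, the cross section at centre-of-mass kinetic energy $E$ is

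$$\sigma v=\frac{2\pi}{M^2\beta}\,\frac{\Gamma_X\Gamma_H}{(E-E_R)^2+\Gamma_S^2/4}. \tag{23}$$

The thermal average has weight $(2/\sqrt\pi)\,T^{-3/2}\sqrt E\,e^{-E/T}$. Performing the $x$ integral of Eq. (5) first, as is usual for a resonance [13], we obtain

$$J=\frac2M\int_0^\infty dE\,\sigma v\ {\rm erfc}\sqrt{\frac{x_fE}{M}}\simeq\frac{8\pi^2}{\beta M^3}\,\frac{\Gamma_X\Gamma_H}{\Gamma_S}\ {\rm erfc}\sqrt{\frac{x_fE_R}{M}}. \tag{24}$$

Corrections to the last, narrow-width step are of order $\Gamma_S/(2\pi E_R)\simeq3\%$. In the same limit,

$$\langle\sigma v\rangle=(4\pi x)^{3/2}e^{-xE_R/M}\,\frac{\Gamma_X\Gamma_H}{\Gamma_SM^3},$$

which gives $x_f=28$. The error function in Eq. (24) is then $0.228$, and $J=2.9\times10^{-10}\ {\rm GeV}^{-2}$. With $g_*=109$, Eqs. (5) and (1) yield

$$MY=2.0\times10^{-10}\ {\rm GeV},\qquad R=0.46,\qquad f=2.9\times10^{-3}. \tag{25}$$

The analytic freeze-out solution is typically accurate to 10–20%. Condition III holds by a factor of three.

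The thermal average assumes kinetic equilibrium. This is maintained by $XH\to XH$ scattering through $S_1$ exchange, with amplitude $\lambda_X=A_XA_H/m_S^2\simeq0.1$. The momentum relaxation rate is of order $n_H\lambda_X^2T/(16\pi M^3)$, where $n_H\simeq0.5\,T^3$. At freeze-out, $T\simeq700$ GeV, this is $3\times10^{-6}$ GeV. It exceeds the Hubble rate by more than a factor of $10^6$.

### 5.2 Lifetime and dark radiation

The coupling $\mu$ induces $X\to\phi\phi$, with

$$\tau=\frac{32\pi M}{\mu^2}=3.0\times10^9\ {\rm s}\left(\frac{M}{20\ {\rm TeV}}\right)\left(\frac{2.1\times10^{-14}\ {\rm GeV}}{\mu}\right)^2. \tag{26}$$

Condition I is satisfied. The decay occurs near redshift $9\times10^4$, when $X$ holds less than 2% of the energy density, so the radiation-era formulas of Section 2 apply. Equation (4) gives

$$\Delta N_0\simeq0.10\left(\frac R{0.46}\right)\left(\frac{M}{20\ {\rm TeV}}\right)^{1/2}\left(\frac{2.1\times10^{-14}\ {\rm GeV}}{\mu}\right). \tag{27}$$

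Because $\mu$ has no effect on freeze-out, it sets $\Delta N_0$ without changing $f$ or the WIMP abundance. The value $0.5$ sought in Ref. [10], now excluded by the data, would correspond to $\tau\simeq8\times10^{10}$ s.

At the benchmark, $p_0/m=161$ and $a_{nr}=1.8\times10^{-3}$. From Eq. (3), $\Delta N_{\rm eff}$ is $0.08$ at equality and $0.06$ at recombination. At $T=0.1$ MeV the mother carries only $2\times10^{-5}$ of the energy of one neutrino species, so the expansion during BBN is standard.

Equation (3) assumes free streaming. The most frequent collision is with a cold WIMP, for which $\sigma\lesssim(4\lambda_2)^2/(16\pi s)$ with $s\simeq mM$ at birth. This is $10^{-36}\ {\rm cm}^2$, and the target density is $1.4\times10^7\ {\rm cm}^{-3}$. The optical depth is thus about $10^{-9}$ per Hubble time, and it does not grow appreciably later. Scattering on the far more numerous neutrinos is weaker still. From Eq. (14), its cross section is $\omega^2/(2\pi v_\chi^4)\sim10^{-59}\ {\rm cm}^2$, where $\omega\sim15$ keV is the neutrino energy in the WIMP frame.

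### 5.3 Visible decays

The WIMP is the only $G$-charged particle lighter than $X$. Conservation of $G$ therefore puts two WIMPs in every final state, to all orders. In particular, $X$ cannot mix with the Higgs boson or decay to SM particles alone. Visible energy arises only as radiation accompanying $X\to\phi\phi$, and $\mu$ cancels in the branching ratios.

The largest channel is $X\to\phi\phi HH^\dagger$, with the Higgs pair emitted from the $X$ line through $S_1$. Let $rM^2$ and $r'M^2$ be the squared invariant masses of the WIMP pair and the Higgs pair. Since $r'\le1$, the effective quartic coupling is at most

$$\bar\lambda=\frac{A_XA_H}{m_S^2-M^2}=0.13.$$

The phase space of the WIMP pair cancels against the two-body rate. Neglecting final-state masses and summing over both components of $H$, we find

$$B_{HH}\le\frac{2\bar\lambda^2}{(16\pi^2)^2}\int_0^1\frac{dr}{(1-r)^2}\int_0^{(1-\sqrt r)^2}dr'\sqrt{(1-r-r')^2-4rr'}. \tag{28}$$

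The inner integral equals $(1-r^2)/2+r\ln r$. The remaining integrand can then be written as

$$\frac{d}{dr}\left(\frac{r\ln r}{1-r}\right)-\frac{\ln r}{1-r}-\frac12,$$

so that

$$B_{HH}\le\frac{2\bar\lambda^2}{(16\pi^2)^2}\left(\frac{\pi^2}6-\frac32\right)=1.9\times10^{-7}. \tag{29}$$

The same factorization applies to the emission of a single Higgs boson from the $X$ line, with vertex $\lambda_Xv$. Bounding the two-body phase-space factor by $1-r$ gives

$$B_h\le\frac{\lambda_X^2v^2}{16\pi^2M^2}\ln\frac M{m_h}\simeq5\times10^{-8}. \tag{30}$$

Emission from the two WIMP lines is controlled by $\lambda_{H\phi}\lesssim10^{-3}$. Allowing maximal interference between the lines, it contributes at most about

$$\frac{4\lambda_{H\phi}^2v^2}{16\pi^2\,m_h(m_h+2m)}\lesssim5\times10^{-8}.$$

The remaining channels need the exchange of a heavy 3-3-1 state, and we estimate them by power counting. The ratio of four-body to two-body phase space is $M^4/[12(16\pi^2)^2]$. Emission of a fermion pair through the $Z'$ has an amplitude of at most about $6\mu q_\psi/v_\chi^2$. Here $q_\psi=-\sqrt3T_8-\tan^2\theta_W\,Y_\psi$ is the $Z'$ charge, $Y_\psi$ is the hypercharge, and $\sum q_\psi^2\simeq6$ over the SM fermions. This gives

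$$B_{\rm heavy}\sim\frac{36\sum q_\psi^2}{12(16\pi^2)^2}\left(\frac M{v_\chi}\right)^4\simeq10^{-7}. \tag{31}$$

Exchange of $D$ or of the other heavy gauge bosons has the same scaling and fewer final states.

Adding these contributions, with constructive interference where the final states coincide, gives $B_{vis}\lesssim10^{-6}$. Even if all the energy of such decays is counted as visible,

$$B_{vis}\,MY\lesssim2\times10^{-16}\ {\rm GeV}. \tag{32}$$

This is about fifty times below the limit in condition II. The fractional heating of the photons is $0.23\,B_{vis}\Delta N_0\lesssim2\times10^{-8}$, far below the FIRAS limit of $6\times10^{-5}$ [23].

### 5.4 CMB and structure formation

Decay products of this kind closely mimic a light sterile neutrino [4]. The benchmark corresponds to an effective mass $m_{\rm eff}=94\ {\rm eV}\times f\,\Omega_{DM}h^2\simeq0.03$ eV, and it lowers the small-scale matter power by about 2%. It lies well inside the Planck sterile neutrino limits, $N_{\rm eff}<3.34$ and $m_{\rm eff}<0.23$ eV [11]. Its $N_{\rm eff}$ at equality is about $1\sigma$ above the value of Ref. [1]. The result of Ref. [2] does not apply directly, because $N_{\rm eff}$ is standard during BBN.

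We have not performed a likelihood fit. One is needed for a comparison with the DESI limit $\sum m_\nu<0.064$ eV in $\Lambda$CDM [24]. That limit leaves little room for any hot component beyond the known neutrinos, although it relaxes to $0.16$ eV with evolving dark energy. The hot fraction can be reduced if required: doubling both widths in Eq. (22) roughly halves $f$, and a lifetime four times longer restores $\Delta N_0$.

## 6 CONCLUSIONS

We have shown that a right-handed neutrino cannot supply WIMPy dark radiation in the model of Ref. [10]. Stability of the WIMP implies Eq. (20) for every flavour structure. The resulting bound, Eq. (21), lies some thirty orders of magnitude below the claimed signal.

Adding one scalar sextet makes the mechanism work. Its singlet component carries two units of dark charge, so all but about one part in $10^6$ of its energy goes into WIMPs. It can therefore decay long after BBN. This lowers the mother-to-daughter mass ratio needed for $\Delta N_{\rm eff}\simeq0.1$ from the $4\times10^4$ of Ref. [10] to about 300. The mother is then light enough to freeze out with perturbative couplings and no entropy dilution.

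The construction has costs. Both freeze-outs rely on resonances, with mass coincidences at the percent level. The masses of the Higgs boson and the WIMP are tuned to be small compared with $v_\chi$, and $\lambda_{H\phi}$ is small through a cancellation. The parameter $\mu$ is technically natural but unexplained.

The model can be tested. It places the WIMP in the narrow mass window of Eq. (16), which an order-of-magnitude improvement on LZ would largely cover. It also predicts that $N_{\rm eff}$ is standard at BBN and larger at the CMB, with a hot dark matter component of a few parts per thousand.

## References

[1] J. Chaves-Montero et al., arXiv:2601.21432.

[2] S. Goldstein and J. C. Hill, arXiv:2603.13226.

[3] W. Fischler and J. Meyers, Phys. Rev. D 83, 063520 (2011).

[4] J. Hasenkamp and J. Kersten, arXiv:1212.4160; J. Hasenkamp, arXiv:1405.6736.

[5] D. Hooper, F. S. Queiroz and N. Y. Gnedin, Phys. Rev. D 85, 063513 (2012).

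[6] C. Kelso, S. Profumo and F. S. Queiroz, Phys. Rev. D 88, 023511 (2013).

[7] R. Allahverdi et al., arXiv:1412.4391.

[8] A. S. de Jesus et al., arXiv:2212.13272 and arXiv:2409.15513.

[9] M. V. S. de Farias, R. Holanda, M. M. A. Paixão, F. S. Queiroz and P. V. dos Santos, arXiv:2602.18580.

[10] C. Kelso, C. A. de S. Pires, S. Profumo, F. S. Queiroz and P. S. Rodrigues da Silva, arXiv:1308.6630.

[11] Planck Collaboration, Astron. Astrophys. 641, A6 (2020).

[12] R. J. Scherrer and M. S. Turner, Astrophys. J. 331, 33 (1988).

[13] K. Griest and D. Seckel, Phys. Rev. D 43, 3191 (1991); P. Gondolo and G. Gelmini, Nucl. Phys. B 360, 145 (1991).

[14] K. Griest and M. Kamionkowski, Phys. Rev. Lett. 64, 615 (1990).

[15] J. K. Mizukoshi, C. A. de S. Pires, F. S. Queiroz and P. S. Rodrigues da Silva, Phys. Rev. D 83, 065024 (2011).

[16] A. G. Dias, C. A. de S. Pires and P. S. Rodrigues da Silva, Phys. Lett. B 628, 85 (2005).

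[17] P. V. Dong and H. N. Long, Phys. Rev. D 77, 057302 (2008).

[18] LZ Collaboration, arXiv:2410.17036.

[19] M. Escudero Abenza and T. Hambye, arXiv:2505.02408.

[20] M. Fujii, K. Hamaguchi and T. Yanagida, Phys. Rev. D 65, 115012 (2002).

[21] M. Kawasaki, K. Kohri, T. Moroi and Y. Takaesu, Phys. Rev. D 97, 023502 (2018).

[22] S. Bianco, P. F. Depta, J. Frerick, T. Hambye, M. Hufnagel and K. Schmidt-Hoberg, arXiv:2505.01492.

[23] D. J. Fixsen et al., Astrophys. J. 473, 576 (1996).

[24] DESI Collaboration, arXiv:2503.14738.
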